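# The exact largeness threshold in Ramsey's theorem for pairs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Le Houérou and Patey proved that every $k$-colouring of the pairs of an $\omega^{kn+3}$-large set with minimum at least $17$ has an $\omega^n$-large homogeneous set. We determine the least ordinal that can replace $\omega^{kn+3}$. For $k\ge2$ it is $\omega^{kn+1}+\omega\lceil\log_2k\rceil$, except when $(k,n)=(2,1)$, where it is $\omega^3$. We also determine the threshold for $\omega^\alpha$-large homogeneous sets for every infinite $\alpha<\varepsilon_0$, and treat the off-diagonal problem.

## 1. Introduction

Throughout, ordinals are below $\varepsilon_0$, and the sets we colour are finite sets of integers $\ge2$. Put $0[x]=0$. If $\alpha=\delta+\omega^\eta$, where $\omega^\eta$ is the last term of the Cantor normal form, put

$$
\alpha[x]=\begin{cases}\delta&\text{if }\eta=0,\\ \delta+\omega^{\eta-1}x&\text{if }\eta\text{ is a successor},\\ \delta+\omega^{\eta[x]}&\text{if }\eta\text{ is a limit.}\end{cases}
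$$

Following Ketonen and Solovay [5], a set $\{x_1<\dots<x_m\}$ is *$\alpha$-large* if $\alpha[x_1]\cdots[x_m]=0$, and *$\alpha$-small* otherwise.

Given a colouring $f:[X]^2\to\{1,\dots,k\}$, a subset of $X$ is *$i$-homogeneous* if all its pairs have colour $i$. We write $X\to(\beta_1,\dots,\beta_k)$ if every such colouring has a $\beta_i$-large $i$-homogeneous set for some $i$. When all $\beta_i$ equal $\beta$, we write $X\to(\beta)^2_k$.

### Previous results

The problem is to find the ordinals $\gamma$ such that $\gamma$-large sets satisfy $X\to(\omega^n)^2_k$. Under mild conditions on $\min X$, the following were known.

- Ketonen and Solovay [5] showed that $\omega^{k+4}$ suffices for $n=1$.
- For $k=2$, Patey and Yokoyama [9] showed that some finite power of $\omega$ suffices. Kołodziejczyk and Yokoyama [6] obtained an exponent linear in $n$.
- The best upper bound is due to Le Houérou and Patey [8]: $\omega^{kn+3}$ suffices when $\min X\ge17$.
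- The best lower bound is due to Kotlarski, Piekart and Weiermann [7, Theorem 5.4]. It is $\omega^{kn}$ for the variant of largeness based on the Hardy hierarchy. As noted in [8], this gives $\omega^{kn-1}$ in the present setting.

For $\omega^\alpha$-large homogeneous sets with $\alpha$ infinite, the best upper bound I know is that of Bigorajska and Kotlarski [1]. It is stated for the Hardy variant and has the shape $\omega^{\omega^\alpha\cdot k}$.

### New results

**Theorem A.** *Let $k\ge2$ and $n\ge1$, and put*

$$
\rho=\begin{cases}\omega^{kn+1}+\omega\lceil\log_2k\rceil&\text{if }kn\ge3,\\ \omega^3&\text{if }kn=2.\end{cases}
$$

1. *Every $\rho$-large set $X$ with $\min X\ge2$ satisfies $X\to(\omega^n)^2_k$.*
2. *For every $\gamma<\rho$ there are $\gamma$-large sets $X$, with arbitrarily large minimum, such that $X\not\to(\omega^n)^2_k$.*

In particular, $\omega^{kn+1}\cdot2$ and $\omega^{kn+2}$ both suffice whenever $\min X\ge2$, by fact (F5) below. For $kn\ge3$, the ordinal $\omega^{kn+1}$ does not suffice.

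Theorem A is a special case of the next result. Let $\rho(\alpha_1,\dots,\alpha_k)$ be the least $\gamma$ such that every $\gamma$-large set with sufficiently large minimum satisfies $X\to(\omega^{\alpha_1},\dots,\omega^{\alpha_k})$. We write $\oplus$ for the natural sum.

**Theorem B.** *Let $k\ge2$ and $1\le\alpha_1,\dots,\alpha_k<\varepsilon_0$. Put $\sigma=\alpha_1\oplus\dots\oplus\alpha_k$, and let $s$ be the number of indices $i$ such that $\alpha_i$ is a successor. Then*

$$
\rho(\alpha_1,\dots,\alpha_k)=\begin{cases}\omega^3&\text{if }\sigma=2,\\ \omega^{1+\sigma}+\omega\lceil\log_2s\rceil&\text{if }\sigma\ge3\text{ and }s\ge2,\\ \omega^\sigma+1&\text{if }s=0.\end{cases}
$$

*If $s=1$, then $\omega^\sigma\le\rho(\alpha_1,\dots,\alpha_k)\le\omega^\sigma+2$. When $\sigma$ is finite, the upper bounds hold for all $X$ with $\min X\ge2$.*

Here $1+\sigma$ equals $\sigma+1$ for finite $\sigma$, and equals $\sigma$ otherwise. The case $s=1$ is the only one not determined exactly, and it does not occur when the $\alpha_i$ are all finite or all equal. For example, the threshold for $X\to(\omega^\omega)^2_2$ is exactly $\omega^{\omega\cdot2}+1$.

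The upper bound is proved by direct induction on $\sigma$. Unlike [6, 8], we do not pass to a sparse subset or reduce to transitive colourings. We do use the grouping idea of [9, 6] and the pigeonhole theorem of [8].

The extra exponent in the lower bound comes from triangle-free graphs with small independence number, placed on widely separated intervals. The use of finite Ramsey graphs in lower bounds for Paris–Harrington numbers goes back to Erdős and Mills [4].

## 2. Preliminaries

Inequalities such as $A<B$ or $A\le b$ are meant elementwise. Sets $A_1<A_2<\cdots$ are called *successive*.

Let $\|\alpha\|$ be the largest coefficient in the hereditary Cantor normal form of $\alpha$, with $\|0\|=0$. Directly from the definitions,

$$
\|\alpha[x]\|\le\max(\|\alpha\|,x),\qquad \|\alpha\oplus\beta\|\le\|\alpha\|+\|\beta\|,\qquad \|\omega^\alpha t\|=\max(\|\alpha\|,t)\quad(t\ge1).
$$

We also use the standard estimate [2, Lemma 2.1] (see also [8, §2]):

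$$
\beta<\alpha\ \text{ and }\ \|\beta\|<x\quad\Longrightarrow\quad\beta\le\alpha[x].\tag{1}
$$

We need five facts about largeness.

**(F1)** A superset of an $\alpha$-large set is $\alpha$-large.

**(F2)** If $\eta_1\ge\dots\ge\eta_t$, then $X$ is $(\omega^{\eta_1}+\dots+\omega^{\eta_t})$-large if and only if it contains sets $A_t<\dots<A_1$ such that each $A_j$ is $\omega^{\eta_j}$-large.

**(F3)** If $X$ is $\alpha$-large, $\beta\le\alpha$ and $X>\|\beta\|$, then $X$ is $\beta$-large.

**(F4)** If $A$ is $\alpha$-small and $B$ is $\beta$-small, then $A\cup B$ is $(\alpha\oplus\beta)$-small.

**(F5)** The following elementary estimates hold.

- An element lying above $\ell$ successive $\omega$-large subsets of $[x,\infty)$ is at least $2^\ell(x+1)-1$.
- The interval $[x,2^\ell(x+1)-2]$ is $\omega\ell$-large.
- An $\omega^2$-large set $A$ has $\max A\ge2^{\min A}\min A$.
- For finite $m$, an $\omega^m$-large set has more than $m$ elements. For each $j\le m$ it contains $2^j$ successive $\omega^{m-j}$-large sets.

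Facts (F1) and (F2) are standard [5]. Fact (F3) follows from (1) and (F1) by induction on $|X|$. Fact (F4) is the pigeonhole theorem of Le Houérou and Patey [8, Main Theorem 1.1 and the end of §2.2]. Fact (F5) follows by induction from the definitions, since $A$ is $\omega$-large exactly when $|A|>\min A$.

We use three classical bounds on finite Ramsey numbers. The first two are the Erdős–Szekeres bounds.

- $R(x,v)\le\binom{x+v-2}{x-1}\le v^{x-1}$.
- Every $k$-colouring of the pairs of a set of size $k^{ka}$ has a homogeneous set of size $a+1$, for $k\ge2$.
- $R(3,m)\ge cm^2/(\log m)^2$ for some $c>0$ and all large $m$ (Erdős [3]). We only need $R(3,m)/m\to\infty$.

For a vector $\vec\mu=(\mu_1,\dots,\mu_k)$ of ordinals, with $k\ge2$ and zero entries allowed, put

$$
d(\vec\mu)=1+(\mu_1\oplus\dots\oplus\mu_k),\qquad\|\vec\mu\|=\max(k,\|\mu_1\|,\dots,\|\mu_k\|).
$$

Let $\vec\mu^{\,i,b}$ be obtained from $\vec\mu$ by replacing $\mu_i$ with $\mu_i[b]$. If $\|\vec\mu\|\le b$, then

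$$
\|d(\vec\mu)\|\le b^2+1<b^3,\qquad\|\vec\mu^{\,i,b}\|\le b,\qquad d(\vec\mu^{\,i,b})<d(\vec\mu)\ \text{ whenever }\mu_i>0.\tag{2}
$$

## 3. Upper bounds

### 3.1. Two lemmas on blocks

**Lemma 1.** *Let $\mu>0$, and suppose that*

$$p\le c_1<H_1\le c_2<H_2\le\dots\le c_t<H_t,$$

*where $\|\mu\|\le c_1$ and each $H_j$ is $\omega^{\mu[c_j]}(c_j+1)$-large. Then $\{p\}\cup H_1\cup\dots\cup H_t$ is $\omega^\mu t$-large.*

*Proof.* Put $p_1=p$ and $p_{j+1}=\max H_j$, so that $p_j\le c_j$. The set $H_j'=H_j\setminus\{\max H_j\}$ is $\omega^{\mu[c_j]}c_j$-large by (F2). The ordinal $(\omega^\mu)[p_j]$ is at most $\omega^{\mu[c_j]}c_j$ and has norm at most $c_j$. By (F3), the successive sets $\{p_j\}\cup H_j'$ are therefore $\omega^\mu$-large. ∎

Put

$$g(a)=2^{a^3},\qquad L(b)=b^{2b}g(b+1).$$

Since $\log_2L(b)\le2b^2+(b+1)^3$, we have

$$
b^3<L(b)\quad\text{and}\quad L(b)+2<2^{2^b}\qquad(b\ge16).\tag{3}
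$$

Call a set *$(\theta,b)$-ample* if it is $\omega^\nu g(b+1)$-large for every $\nu<\theta$ with $\|\nu\|<b^3$. Call a set $B>b$ *$(\theta,b)$-rich* if, whenever $B$ is written as a union of at most $b^{2b}$ sets, one of them is $(\theta,b)$-ample.

**Lemma 2.** *Let $b_0\ge16$, $\|\theta\|<b_0^3$ and $Y\ge b_0$. Suppose that either*

*(a) $\theta\ge2$ and $Y$ is $\omega^\theta\cdot3t$-large, or*

*(b) $\theta\ge3$ and $Y$ is $(\omega^\theta t+\omega^2\cdot2)$-large.*

*Then $Y$ contains sets $B_1<\dots<B_t$ such that, with $b_j=\max B_j$, each $B_j$ is $(\theta,b_{j-1})$-rich.*

*Proof.* Let $b\ge b_0$. Suppose that $b\le C<A$, where $C$ is $\omega^2\cdot2$-large and $A$ is $\omega^\theta$-large. By (F5), $\min A>2^{2^b}$.

Put $\eta=\theta[b^3]$. By (3) and (F3), $A$ is $\omega^\eta(L(b)+2)$-large. It therefore contains sets $B<C'$, where $B$ is $\omega^\eta L(b)$-large and $C'$ is $\omega^\eta\cdot2$-large.

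If $B$ is a union of at most $b^{2b}$ sets, one of them is $\omega^\eta g(b+1)$-large by (F4). That set is $(\theta,b)$-ample by (1), (3) and (F3). So $B$ is $(\theta,b)$-rich. Moreover, if $\theta\ge3$ then $\eta\ge2$, so $C'$ is $\omega^2\cdot2$-large.

We apply this step $t$ times, with $b=b_{j-1}$ at step $j$.

In case (a), each step uses three new $\omega^\theta$-large blocks of $Y$. The first two form $C$ and the third is $A$.

In case (b), $Y$ contains an $\omega^2\cdot2$-large set followed by $t$ successive $\omega^\theta$-large blocks. The former is the first $C$. Each step uses one new block as $A$, and its set $C'$ serves as $C$ in the next step. ∎

### 3.2. A bound with the correct exponent

**Proposition 3.** *If $a\ge\|\vec\mu\|$, then every $\omega^{d(\vec\mu)}g(a)$-large set $X$ satisfies $X\to(\omega^{\mu_1}a,\dots,\omega^{\mu_k}a)$.*

*Proof.* We use induction on $\theta=d(\vec\mu)$, for all $a$ simultaneously. Put $M=k^{ka}$. Since $2\le k\le a$, we have $M\ge\max(16,a)$ and $4M\le4a^{a^2}\le g(a)$.

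If $\theta=1$, then all $\mu_i$ are $0$, and the claim follows from $|X|\ge M$.

Let $\theta\ge2$ and fix a colouring $f$. The set $X$ contains $4M$ successive $\omega^\theta$-large blocks. Let $b_0\ge M$ be the maximum of the $M$th block. Lemma 2(a), applied to the remaining blocks, gives sets $B_1<\dots<B_M$ with maxima $b_1,\dots,b_M$, where $B_j$ is $(\theta,b_{j-1})$-rich.

We choose $Z_j\subseteq B_j$ for $j=M,M-1,\dots,1$. Put $b=b_{j-1}$, and classify the points $z\in B_j$ by the colours

$$
f(v,z)\quad(v\in X,\ v\le b),\qquad f(z,\min Z_l)\quad(j<l\le M).
$$

There are at most $k^{b+M}\le b^{2b}$ classes. Let $Z_j$ be a $(\theta,b)$-ample class; in particular it is nonempty. For $j<l$, $z\in Z_j$ and $z'\in Z_l$, we then have

$$f(z,z')=f(z,\min Z_l)=f(\min Z_j,\min Z_l).$$

By the choice of $M$, there are indices $j_0<\dots<j_a$ and a colour $i$ such that all pairs between distinct sets $Z_{j_r}$ have colour $i$. If $\mu_i=0$, one point from each of these sets gives the required homogeneous set.

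Suppose $\mu_i>0$. For $1\le r\le a$ put $c_r=b_{j_r-1}$. By (2) and ampleness, the induction hypothesis applies to $Z_{j_r}$, with vector $\vec\mu^{\,i,c_r}$ and parameter $c_r+1$. If it yields a colour $l\ne i$ for some $r$, we are done, because $c_r+1\ge a$.

Otherwise each $Z_{j_r}$ contains an $i$-homogeneous $\omega^{\mu_i[c_r]}(c_r+1)$-large set $H_r$. The set $\{\min Z_{j_0}\}\cup H_1\cup\dots\cup H_a$ is $i$-homogeneous, and it is $\omega^{\mu_i}a$-large by Lemma 1. ∎

### 3.3. The sharp coefficient

Fix $\vec\alpha$, $\sigma$ and $s$ as in Theorem B. Call a colouring *bad* if, for every $i$, it has no $\omega^{\alpha_i}$-large $i$-homogeneous set.

**Proposition 4.** *Suppose that $\sigma\ge3$ and that the nonempty set $X$ has a bad colouring $f$. Put*

$$x=\min X,\qquad a=\max(16,x,\|\vec\alpha\|),\qquad\theta_i=d(\vec\alpha^{\,i,x}).$$

*Let $t_i=x$ if $\alpha_i$ is a successor, and $t_i=1$ otherwise. Then $X\cap(a,\infty)$ is $\Gamma$-small, where*

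$$\Gamma=\bigoplus_{i=1}^k\left(\omega^{\theta_i}t_i+\omega^2\cdot2\right).$$

*Proof.* Fix $i$, and write $\vec\mu=\vec\alpha^{\,i,x}$, $\theta=\theta_i$ and $t=t_i$. The natural sum of $\vec\mu$ is at least $2$, so $\theta\ge3$. Let

$$Y=\{y\in X: y>a,\ f(x,y)=i\}.$$

By (F4), it suffices to show that $Y$ is $(\omega^\theta t+\omega^2\cdot2)$-small. Since $(\omega^{\alpha_i})[x]=\omega^{\mu_i}t$ and $f$ is bad, we know the following.

$(*)$ The set $Y$ has no $i$-homogeneous $\omega^{\mu_i}t$-large subset, and no $l$-homogeneous $\omega^{\mu_l}$-large subset for any $l\ne i$.

Suppose that $Y$ is $(\omega^\theta t+\omega^2\cdot2)$-large. Apply Lemma 2(b) with $b_0=\min Y$ to obtain $B_1<\dots<B_t$. Fix $j$ and put $b=b_{j-1}$. Then $B_j$ is the union of the following sets, of which there are at most $kb\le b^{2b}$:

$$
\begin{aligned}
N_{v,l}&=\{z\in B_j:f(v,z)=l\}\qquad(v\in Y,\ v\le b,\ l\ne i),\\
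Z_j&=\{z\in B_j:f(v,z)=i\text{ for all }v\in Y\text{ with }v\le b\}.
\end{aligned}
$$

We claim that no $N_{v,l}$ is $(\theta,b)$-ample. Otherwise, since $\mu_l>0$, (2) shows that Proposition 3 applies to it with vector $\vec\mu^{\,l,b}$ and parameter $b+1$. If the resulting homogeneous set has a colour other than $l$, it contradicts $(*)$, because $b+1\ge t$. If it has colour $l$, then adding $v$ gives an $l$-homogeneous set, which is $\omega^{\mu_l}$-large by Lemma 1. This also contradicts $(*)$.

By richness, $Z_j$ is therefore $(\theta,b_{j-1})$-ample for every $j$. All pairs between distinct sets among $\{b_0\},Z_1,\dots,Z_t$ have colour $i$. If $\mu_i=0$, taking one point from each contradicts $(*)$.

If $\mu_i>0$, apply Proposition 3 to $Z_j$ with vector $\vec\mu^{\,i,b_{j-1}}$ and parameter $b_{j-1}+1$. By $(*)$, the result is an $i$-homogeneous $\omega^{\mu_i[b_{j-1}]}(b_{j-1}+1)$-large set $H_j\subseteq Z_j$. By Lemma 1, the $i$-homogeneous set $\{b_0\}\cup H_1\cup\dots\cup H_t$ is $\omega^{\mu_i}t$-large, again contradicting $(*)$. ∎

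### 3.4. The upper bounds of Theorem B for $\sigma\ge3$

We keep the notation of Proposition 4. In each case we show that $X\cap(a,\infty)$ is $\Gamma$-large, so that $X$ has no bad colouring.

We first record a consequence of (F2) and (F5). Let $s\ge2$ and $\ell=\lceil\log_2s\rceil$, and let $X$ be $(\omega^{\tau+1}+\omega\ell)$-large with minimum $x$. Then $X$ contains an $\omega^{\tau+1}$-large set whose minimum is at least $s(x+1)-1\ge sx+1$. Hence $X$ contains $\omega^\tau$-large sets

$$
A_0<A_1<\dots<A_{sx}\qquad\text{with }\min A_0\ge s(x+1).\tag{4}
$$

**Finite $\sigma$.** Here $s=k$, $a\le\max(16,x,\sigma)$, and

$$\Gamma=\omega^\sigma kx+\omega^2\cdot2k.$$

Let $X$ be $(\omega^{\sigma+1}+\omega\lceil\log_2k\rceil)$-large with $x\ge2$, and take the sets (4) with $\tau=\sigma$.

Since $\min A_0\ge3k$, the set $A_0$ contains $2k+1$ successive $\omega^{\sigma-1}$-large sets, and each of them is $\omega^2$-large. By (F5), the first has maximum at least $\max(16,x,\sigma)\ge a$. The other $2k$, followed by $A_1,\dots,A_{kx}$, form a $\Gamma$-large subset of $X\cap(a,\infty)$.

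In the remaining cases $\sigma$ is infinite and we take $x$ sufficiently large. Then $a=x$, and

$$\|\theta_i\|\le x+k\|\vec\alpha\|+1\le2x.$$

**Infinite $\sigma$, with $s\ge1$.** Write $\sigma=\tau+1$. If $\alpha_i$ is a successor, then $\theta_i=\tau$. If $\alpha_i$ is a limit, then $\alpha_i[x]+1<\alpha_i$, so $\theta_i<\tau$. Thus

$$\Gamma=\omega^\tau sx+\delta,\qquad\delta<\omega^\tau,\qquad\|\delta\|\le2x.$$

If $s\ge2$ and $X$ is $(\omega^\sigma+\omega\lceil\log_2s\rceil)$-large, take the sets (4). By (F3), $A_0$ is $\delta$-large, so $X\setminus\{x\}$ is $\Gamma$-large.

If $s=1$ and $X$ is $(\omega^\sigma+2)$-large, then $X\setminus\{x\}$ contains $x+2$ successive $\omega^\tau$-large sets. The first is $\omega$-large, so the second lies above $2x$ and is $\delta$-large. Again $X\setminus\{x\}$ is $\Gamma$-large.

**The case $s=0$.** Put $\theta=\sigma[x]$. Each $\theta_i$ is the natural sum of $\vec\alpha^{\,i,x}$, since that sum is infinite.

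If $\alpha_i$ and $\sigma$ have the same last exponent, then $\theta_i=\theta$. Otherwise the last exponent $\eta$ of $\alpha_i$ is larger than that of $\sigma$. In that case $\theta_i$ and $\theta$ have the same coefficients at exponents above $\eta$, and $\theta_i$ has the smaller coefficient at $\eta$. So $\theta_i\le\theta$ for all $i$, and

$$\Gamma\le\omega^\theta(k+1),\qquad\|\Gamma\|\le2x.$$

Let $X$ be $(\omega^\sigma+1)$-large. Write $X=\{x,y\}\cup A$ with $x<y<A$, so that $A$ is $\omega^{\sigma[y]}$-large. We have $\sigma[y]\ge\theta+1$ and $\|\theta+1\|\le x+1<\min A$. By (F3), $A$ is $\omega^{\theta+1}$-large, so it contains $k+2$ successive $\omega^\theta$-large sets. The last $k+1$ lie above $2x$, and their union is $\Gamma$-large by (F3). ∎

### 3.5. The upper bound for $\sigma=2$

**Proposition 5.** *Every $\omega^3$-large set $X$ with $\min X\ge2$ satisfies $X\to(\omega)^2_2$.*

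*Proof.* Suppose that $f$ is a bad colouring. Let $x=\min X$, and take $\omega^2$-large subsets $A_1<\dots<A_x$ of $X\setminus\{x\}$. For $i=1,2$ put $Y_i=\{y\in X\setminus\{x\}:f(x,y)=i\}$. Then $Y_i$ has no $i$-homogeneous subset of size $x$.

For $v\in Y_i$ let

$$N_v=\{z\in Y_i:z>v,\ f(v,z)\ne i\}.$$

This set has no homogeneous subset of size $v$ in the colour other than $i$. Hence $|N_v|<R(x,v)\le v^{x-1}$.

Starting from empty sets, we build $i$-homogeneous sets $K_i\subseteq Y_i$. At stage $j=1,\dots,x$ we add two points of $A_j$ to one of them. At the end $|K_1|+|K_2|=2x$, which is a contradiction.

At stage $j$, let $D$ be the union of the sets $N_v$ for $v\in K_1\cup K_2$. We claim that $A_j\setminus D$ is $\omega\cdot2$-large. This is clear for $j=1$, when $D$ is empty. For $j\ge2$, put $y=\min A_j$. By (F5), $y>(x+1)2^{x+1}\ge24$, and so

$$|D|<2xy^{x-1}\le y^x\le2^{(\log_2y)^2}\le2^y.$$

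The set $A_j$ contains $y$ successive $\omega$-large sets, and the $(y-2)$th of them has more than $2^{y-3}y\ge2^y$ elements. Thus $A_j$ is $(\omega\cdot2+2^y)$-large, and the claim follows from (F4).

By (F4) again, $(A_j\setminus D)\cap Y_i$ is $\omega$-large for some $i$. It is not homogeneous, so it contains a pair of colour $i$. Add this pair to $K_i$. Since the pair avoids $D$, the set $K_i$ remains $i$-homogeneous. ∎

## 4. Lower bounds

### 4.1. The leading term

We construct colourings whose homogeneous sets are small with some room to spare. Call $H$ *$\mu$-thin* if it is empty or one of the following holds:

- $\mu=0$ and $|H|\le2$;
- $\mu=\nu+1$ and $H$ is $\omega^\nu\lfloor(\min H)/2\rfloor$-small;
- $\mu$ is a limit and $H$ is $\omega^\mu$-small.

Facts (F1)–(F3) give two properties.

**(T1)** A $\mu$-thin set is $\omega^\mu\cdot3$-small. If $\mu>0$, it is $\omega^\mu$-small.

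**(T2)** Given $\nu<\mu$ and $t\ge1$, every $\omega^\nu t$-small set with sufficiently large minimum is $\mu$-thin.

A *$\vec\mu$-colouring* is a colouring in which, for each $i$, every $i$-homogeneous set is $\mu_i$-thin. For nonempty $T$, write $T^-=T\setminus\{\max T\}$.

The next observation is immediate from the definition of largeness.

**(T3)** If $T'<T$ are nonempty and $T^-$ is $(\omega^\theta)[\max T']$-large, then $\{\max T'\}\cup T^-$ is $\omega^\theta$-large.

**Proposition 6.** *Let $\vec\mu$ be a nonzero vector of length $k\ge2$, and let $\gamma<\omega^{d(\vec\mu)}$. There are nonempty sets $T$, with arbitrarily large minimum, such that $T^-$ is $\gamma$-large and $T$ has a $\vec\mu$-colouring.*

*Proof.* We use induction on $d(\vec\mu)$.

Suppose first that $d(\vec\mu)=2$. Then one entry $\mu_i$ is $1$ and the others are $0$. Choose $t\ge1$ with $\gamma\le\omega t$. For a large even integer $u$, put

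$$T=[u,2^t(u+1)-1].$$

Then $T^-$ is $\omega t$-large by (F5), and hence $\gamma$-large by (F3).

By Erdős's bound, $|T|\le2^{t+1}u<R(3,u/2)$ for large $u$. Pick a colour $l\ne i$. We can colour the pairs of $T$ with $i$ and $l$ so that there is no triangle of colour $l$ and no $i$-homogeneous set of size $u/2$. This is a $\vec\mu$-colouring.

Now let $d(\vec\mu)\ge3$. The natural sum of a vector is the least ordinal exceeding all the natural sums obtained by lowering one entry. So we can lower one entry $\mu_i$ to some $\mu_i'<\mu_i$ in such a way that the new vector $\vec\mu'$ is nonzero and

$$\gamma\le\omega^\theta t\quad\text{for some }t\ge1,\qquad\text{where }\theta=d(\vec\mu').$$

Let $T_0=\{u\}$ with $u$ large. By induction, choose $T_0<T_1<\dots<T_t$ in turn, so that for $j\ge1$ the set $T_j$ has a $\vec\mu'$-colouring and $T_j^-$ is $(\omega^\theta)[\max T_{j-1}]$-large. Let $T$ be their union, and give colour $i$ to all pairs between distinct sets $T_j$.

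By (T3), $T^-$ is $\omega^\theta t$-large, and hence $\gamma$-large when $u>\|\gamma\|$.

For $l\ne i$, an $l$-homogeneous set lies in a single $T_j$, so it is $\mu_l$-thin. An $i$-homogeneous set is a union of $t+1$ sets that are $\omega^{\mu_i'}\cdot3$-small, by (T1). It is therefore $\omega^{\mu_i'}\cdot3(t+1)$-small, by (F4). Since $\mu_i'$ and $t$ were fixed before $u$, (T2) shows that it is $\mu_i$-thin when $u$ is large enough. ∎

By (T1), an $\vec\alpha$-colouring is bad. Proposition 6 therefore gives

$$\rho(\vec\alpha)\ge\omega^{1+\sigma}.$$

This is the lower bound of Theorem B when $\sigma=2$ or $s=1$.

### 4.2. The case $s=0$

We show that $\omega^\sigma$ does not suffice. Choose $i$ such that $\alpha_i$ and $\sigma$ have the same last exponent. For any $x\ge\|\vec\alpha\|$, we then have $d(\vec\alpha^{\,i,x})=\sigma[x]$.

By Proposition 6, there is an $(\omega^{\sigma[x]})[x+1]$-large set $T>x+1$ with an $\vec\alpha^{\,i,x}$-colouring. The set $X=\{x,x+1\}\cup T$ is $\omega^\sigma$-large. Give colour $i$ to all pairs between $\{x,x+1\}$ and $T$, and give the pair $\{x,x+1\}$ another colour.

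For $l\ne i$, an $l$-homogeneous set lies in $T$ or in $\{x,x+1\}$, so it is $\omega^{\alpha_l}$-small.

Suppose that $H$ is $i$-homogeneous and $\omega^{\alpha_i}$-large, with minimum $m\ge x$. Then $H\setminus\{m\}$ lies in $T$ and is $\omega^{\alpha_i[m]}$-large. By (F3) it is $\omega^{\alpha_i[x]}$-large, contradicting (T1).

So the colouring is bad, and $\rho(\vec\alpha)\ge\omega^\sigma+1$.

### 4.3. The logarithmic term

Finally, let $s\ge2$ and $\sigma\ge3$. Put $\ell=\lceil\log_2s\rceil$ and write $1+\sigma=\theta+1$. By (F3), it suffices to find, for each integer $c\ge0$ and all large $x$, a set with minimum $x$ that has a bad colouring and is

$$\left(\omega^{\theta+1}+\omega(\ell-1)+c\right)\text{-large}.$$

**The blocks.** Let $S$ be the set of indices $i$ such that $\alpha_i$ is a successor. For $i\in S$, put $e_i=2$ if $k=2$ and $\alpha_i=1$, and put $e_i=1$ otherwise. Then

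$$
\sum_{i\in S}\frac1{e_i}>2^{\ell-1}.\tag{5}
$$

Indeed, if all $e_i$ equal $1$, the sum is $s$. Otherwise $k=2$ and $\ell=1$, and the sum is $3/2$ because $\sigma\ge3$.

For $i\in S$, call a nonempty coloured set an *$i$-block* if:

- its $l$-homogeneous sets are $\alpha_l$-thin for every $l\ne i$;
- its $i$-homogeneous sets are $\omega^{\alpha_i-1}$-small if $\alpha_i>1$, and have at most $e_i$ elements if $\alpha_i=1$.

For every $\gamma<\omega^\theta$ there are $i$-blocks $T$, with arbitrarily large minimum, such that $T^-$ is $\gamma$-large. To see this, apply Proposition 6 to the vector obtained by lowering $\alpha_i$ by one. When $\alpha_i=1$ and $k\ge3$, apply it instead to the other $k-1$ colours, so that colour $i$ is not used.

**The construction.** For large $x$, put

$$
w=2^{\ell-1}(x+c+1)-1,\qquad T_0=[x,w+1],\qquad r=\left\lceil\sqrt{|T_0|}\right\rceil=O(\sqrt x).
$$

Split $T_0$ into at most $r$ parts of size at most $r$. Use one colour inside the parts and another between them. Every homogeneous subset of $T_0$ then has at most $r$ elements.

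For $i\in S$ put $q_i=\lfloor(x-r-2)/e_i\rfloor$. By (5), $\sum_{i\in S}q_i\ge w$ for large $x$. Choose a map $\chi:\{1,\dots,w\}\to S$ that takes each value $i$ at most $q_i$ times.

Choose $T_1<\dots<T_w$ in turn, all above $T_0$ and above $2x$, so that $T_j$ is a $\chi(j)$-block and $T_j^-$ is $(\omega^\theta)[\max T_{j-1}]$-large. Give colour $\chi(j)$ to every pair between $T_j$ and $T_0\cup\dots\cup T_{j-1}$. Let $X=T_0\cup\dots\cup T_w$.

**Largeness.** The interval $[x,w-1]$ is $(\omega(\ell-1)+c)$-large by (F5). In $X$ it is followed by the point $w$, and then by the $w$ successive sets $\{\max T_{j-1}\}\cup T_j^-$. Each of these is $\omega^\theta$-large by (T3). Hence $X$ is $(\omega^{\theta+1}+\omega(\ell-1)+c)$-large.

**The colouring is bad.** Let $H$ be a nonempty $i$-homogeneous set, with minimum $m\ge x$. Let $H_1$ be its part in the blocks $T_j$ with $j\ge1$ and $\chi(j)=i$, and put $H_0=H\setminus H_1$. Every $T_j$ that meets $H$, except possibly the first such set, has $\chi(j)=i$. So if $H_0$ is nonempty, it lies in a single $T_j$ and has minimum $m$.

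Suppose that $\alpha_i$ is a limit. Then $H=H_0$. If $H\subseteq T_0$, then $|H|\le r<m$, so $H$ is not even $\omega$-large. Otherwise $H$ is $\alpha_i$-thin. In both cases $H$ is $\omega^{\alpha_i}$-small.

Suppose that $\alpha_i=\beta+1$. Then $H_1$ is $\omega^\beta(x-r-1)$-small. For $\beta=0$ this holds because $|H_1|\le e_iq_i\le x-r-2$. For $\beta>0$ it follows from (F4), since $H_1$ is a union of at most $q_i$ sets that are $\omega^\beta$-small. There are now two cases.

- If $H_0\subseteq T_0$, then $H_0$ is $\omega^\beta(r+1)$-small. By (F4), $H$ is $\omega^\beta x$-small.
- Otherwise $m>2x$, and $H_0$ is $\omega^\beta\lfloor m/2\rfloor$-small. By (F4), $H$ is $\omega^\beta(\lfloor m/2\rfloor+x)$-small.

In both cases $H$ is $\omega^\beta m$-small, and hence $\omega^{\beta+1}$-small.

The colouring is therefore bad, and $\rho(\vec\alpha)\ge\omega^{1+\sigma}+\omega\ell$. This completes the proof of Theorem B. Theorem A is the case $\alpha_1=\dots=\alpha_k=n$. ∎
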